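\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\St}{\mathfrak S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}

\title{Singular quadrant walks are hypertranscendental,\\ and a finite orbit does not guarantee holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet-M\'elou and Petkov\v sek proved that quadrant walks with steps $(2,-1)$ and $(-1,2)$ have a non-D-finite length generating function. We show that this series satisfies no algebraic differential equation, and that the same holds for every non-degenerate pair of steps. We also determine the nature of the complete generating function for all step sets contained in a half-plane, whatever the size of the steps: it is algebraic in degenerate cases, and hypertranscendental otherwise. For the other step sets, we give a new necessary condition for D-finiteness. Finally, we show that the equivalence between D-finiteness and finiteness of the orbit, valid for small steps, is false in general.
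\end{abstract}

\section{Introduction}

Take a finite set $\St\subset\mathbb Z^2$, and count the walks with steps in $\St$ that never leave the quadrant $\mathbb N^2$. With no boundary the generating function would be rational, and with one boundary it would be algebraic. Bousquet-M\'elou and Petkov\v sek~\cite{BP} discovered that two boundaries can take it outside the class of D-finite (or holonomic) series. Their example is the \emph{knight walk}, which starts at $(1,1)$ and has steps $(2,-1)$ and $(-1,2)$. They asked for a classification of all step sets.

For small steps, $\St\subset\{-1,0,1\}^2$, the answer is now known. A non-degenerate model is D-finite if and only if a certain group is finite~\cite{BM,BK,KR,BRS}. Five of the non-D-finite models are \emph{singular}: as for the knight, their steps lie in a half-plane. Their length generating functions are not D-finite~\cite{MR,MM}. Their complete generating functions are even hypertranscendental~\cite{DHRS,DH,BDR}, which is proved with the help of a rational parametrisation of the kernel.

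Much less is known for large steps. The steps $(3,-1),(-1,3)$ are studied, in other coordinates, in~\cite{JPR}. The hypertranscendence theorems of~\cite{DFM} concern rational substitutions, whereas the knight equation involves an algebraic one. Bostan, Bousquet-M\'elou and Melczer~\cite{BBM} replaced the group by an \emph{orbit}, further studied in~\cite{BH}, and gave evidence that its finiteness still governs D-finiteness in the plane. Their criterion for non-D-finiteness requires that the steps lie in no half-plane and that a certain exponent be irrational.

In Section~\ref{sec:refl}, we prove a reflection identity that holds for steps of any size. In Section~\ref{sec:sing}, we deduce that \emph{every} singular model has a hypertranscendental complete generating function, unless its walks are trapped in a finite set. For models with two steps, including the knight, the length generating function is hypertranscendental as well. In Section~\ref{sec:nec}, the same identity gives a necessary condition for holonomy in the non-singular case, which also applies when the exponent is rational.

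One would like to conclude that a non-degenerate model is D-finite exactly when its orbit is finite. We disprove this in Section~\ref{sec:king}. The steps $(\pm1,\pm1)$, $(\pm2,0)$, $(0,\pm2)$ have an orbit of $24$ elements and a hypertranscendental generating function.

Two questions are left open. We do not prove that an infinite orbit excludes D-finiteness for all step sets lying in no half-plane. Nor do we determine the nature of the length generating function when there are more than two steps.

\bigskip
We end with some definitions. Each step $(i,j)$ carries a weight $w_{ij}>0$, equal to $1$ in the \emph{unweighted} case, and $S(x,y)=\sum w_{ij}x^iy^j$. Walks start at $(i_0,j_0)\in\mathbb N^2$. In the \emph{complete generating function} $Q(x,y;t)$, the coefficient of $x^iy^jt^n$ is the total weight of $n$-step quadrant walks ending at $(i,j)$. The \emph{length generating function} is $Q(1,1;t)$. A bar denotes a reciprocal: $\bar x=1/x$. The \emph{orbit} consists of the pairs of algebraic functions obtained from $(x,y)$ by repeatedly changing one coordinate without changing the value of $S$.

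A series is \emph{D-finite} if it satisfies a linear differential equation with polynomial coefficients in each variable; see~\cite{Lip} for the closure properties. A series $F$ is \emph{hypertranscendental} in $x$ if it satisfies no equation
$$P[F]:=P(F,\partial_xF,\dots,\partial_x^nF)=0,$$
where $P(Y_0,\dots,Y_n)\ne0$ is a polynomial whose coefficients are polynomials in the variables. If $F$ does satisfy such an equation, the \emph{linearisation} of $P$ at $F$ is the operator
$$\Lambda=\sum_{k=0}^n\frac{\partial P}{\partial Y_k}[F]\;\partial_x^k .$$
Choosing $P$ of minimal order, and then of minimal degree, ensures that $\Lambda\neq0$.

\section{A reflection identity}\label{sec:refl}

We call $\St$ \emph{singular} if it lies in a half-plane $\alpha i+\beta j\ge0$ with $\alpha,\beta>0$, is not contained in the boundary line, and has both a step with $i<0$ and a step with $j<0$. From now on, $\St$ is either singular or contained in no half-plane bounded by a line through the origin.

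We make three harmless assumptions. First, $(0,0)$ is not a step, since such a step only amounts to a rational change of $t$ and a rational factor. Second, the walks can reach infinitely many points, since otherwise $Q$ is rational. Third, the ordinates of the steps have gcd $1$, and so do their abscissas. Indeed, if $g$ divides all ordinates, we may replace each position $(i,j)$ by $(i,\lfloor j/g\rfloor)$.

Define $t_c\le\infty$ by $1/t_c=\inf_{x,y>0}S(x,y)$. Fix $t\in(0,t_c)$ and let
$$\Gamma=\{(x,y)\in\mathbb R_{>0}^2:\ tS(x,y)=1\}.$$
As $S$ is strictly convex in $(\log x,\log y)$, this is an analytic curve. It is an open arc if $\St$ is singular, and a closed curve otherwise. In both cases $(1,0)$ and $(0,1)$ lie in the cone spanned by $\St$, so that $x$ and $y$ have maxima $R$ and $R^*$ on $\Gamma$. They are reached at two points $M$ and $M^*$, which are the ends of the arc $\Gamma^+$ where $S_x>0$ and $S_y>0$.

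For $x>0$, the function $S(x,\cdot)$ has a non-degenerate minimum and takes every larger value twice. Exchanging the two preimages defines an analytic involution $\Psi$ of $\mathbb R_{>0}^2$, which preserves $x$ and $S$ and fixes $M$. Symmetrically, an involution $\Phi$ preserves $y$ and $S$ and fixes $M^*$. These maps also appear in~\cite[Section~3.3]{BBM}.

Let $\tilde\Gamma\simeq\mathbb R$ be the universal cover of $\Gamma$. Choose a copy of $\Gamma^+$ in it, and lift $\Psi$ and $\Phi$ to the reflections that fix its ends. The map $\sigma=\Phi\circ\Psi$ has no fixed point, because $S_x$ and $S_y$ have no common zero on $\Gamma$. Hence the images of the closure of $\Gamma^+$ under the group $\langle\Phi,\Psi\rangle$ tile $\tilde\Gamma$.

Let $-b$ be the least ordinate of a step, and let $y_-(x)\le y_+(x)$ be the two branches of $\Gamma$. When $y_-<y_+$, Rouch\'e's theorem on the circles of intermediate radius shows that $y^b(1-tS)$ has exactly $b$ roots in $|y|\le y_-$. The only root of modulus $y_-$ is $y_-$ itself, by the equality case of the triangle inequality and the gcd assumption. So there are $b-1$ roots $y_1,\dots,y_{b-1}$ in $|y|<y_-$. By continuity, this remains true when $y_-=y_+$. Set
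$$E(x,y)=\prod_{k=1}^{b-1}\bigl(1-\bar y\,y_k(x)\bigr).$$
Its coefficients are real, algebraic, and analytic at the abscissa of every point of $\Gamma$. No $y_k$ lies in $[0,\infty)$, so $y^{b-1}E>0$ for $y\geq0$. Define $E^*$ in the same way, with the coordinates exchanged.

Let $r=x^{i_0}y^{j_0}$. Appending a step to a walk gives
\begin{equation}\label{eq:kernel}
(1-tS)\,Q=h,\qquad h:=r-A-B .
\end{equation}
Here $A+B$ counts the walks that leave the quadrant at their last step and not before, and $A=\sum_{j=1}^bA_j(x)\bar y^j$ counts those that end at a negative ordinate. Thus $B$ is a polynomial in $\bar x$ and a power series in $y$. All these series converge at the positive points where $tS<1$. By positivity, the $A_j$ converge for $0<|x|<R$, and $B$ converges for $|y|<R^*$. In particular, $h$ is analytic on $\Gamma^+$.

\begin{Proposition}\label{prop:refl}
The function $H=xyh$ is positive on $\Gamma^+$. It extends analytically to $\tilde\Gamma$, where
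\begin{equation}\label{eq:refl}
(H/E)\circ\Psi=-H/E,\qquad (H/E^*)\circ\Phi=-H/E^* .
\end{equation}
In particular, it vanishes at all images of $M$ and $M^*$.
\end{Proposition}

We first describe the singularity of $A$ at $R$.

\begin{Lemma}\label{lem:div}
There is a function $V(x,y)$, analytic for $x$ near $R$ and $|y|<R^*$, such that for $x<R$ close to $R$,
$$A_1(x)=V(x,y_-(x)),\qquad yh/E=V(x,y)-A_1(x).$$
Moreover, $A-A_1\bar yE$ is a polynomial in $\bar y$ whose coefficients are analytic at $R$.
\end{Lemma}

\begin{proof}
Let $D=y^{b-1}E=\prod_k(y-y_k)$. Weierstrass division gives $y^b(r-B)=DV+N$, where $V$ and $N$ are analytic near $x=R$, and $N$ is a polynomial in $y$ of degree less than $b-1$. Hence
$$y^bh=D\,(V-A_1)+(N-y^bA+A_1D).$$
Since $Q$ converges for $|y|<y_+(x)$, Eq.~\eqref{eq:kernel} shows that $D\cdot(y-y_-)$ divides $y^bh$. The last bracket has degree less than $b-1$, so it vanishes. Then $V-A_1$ vanishes at $y_-$.
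\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refl}]
At a point of $\Gamma^+$, the probabilities $tw_{ij}x^iy^j$ define a random walk with positive drift in both coordinates, and $h/r$ is the probability that it never leaves the quadrant. One can reach points with both coordinates arbitrarily large: when one coordinate is huge, repeat a step that increases the other. From such points, the walk survives with positive probability, by the law of large numbers. So $H>0$.

Near $M$, Lemma~\ref{lem:div} gives $H/E=x(V-V\circ\Psi)$ on $\Gamma^+$. Thus $H/E$ extends analytically across $M$, and $\Psi$ changes its sign. The symmetric statement holds at $M^*$. The relations~\eqref{eq:refl} then extend $H$ analytically from tile to tile.
\end{proof}

\noindent{\bf Note.} By linearity, both results hold when $r$ is a sum of several such monomials. The survival probability $h/r$ is classical~\cite{IL}. For singular walks with small backward steps, where $E=E^*=1$, it is expressed by reflections along $\Gamma$ in~\cite{HRT}. The factors $E$ and $E^*$ are what allows us to treat large backward steps.

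\section{Singular walks are hypertranscendental}\label{sec:sing}

\subsection{The main results}

The three assumptions of Section~\ref{sec:refl} remain in force.

\begin{Theorem}\label{thm:sing}
Let $\St$ be singular, with any positive weights. Then $Q(x,0;t)$ and $Q(x,y;t)$ are hypertranscendental in $x$. If no two steps point in opposite directions, this holds for each fixed $t>0$ as well. The symmetric statements hold in $y$.
\end{Theorem}

\begin{Theorem}\label{thm:two}
Let $\St=\{(a,-b),(-c,d)\}$ be unweighted, with $a,b,c,d>0$ and $ad>bc$. For every starting point from which infinitely many points can be reached, the length generating function is hypertranscendental. This holds in particular for the knight walk.
\end{Theorem}

After a linear change of coordinates, Theorem~\ref{thm:two} deals with North-East lattice paths between two diverging lines of arbitrary positive rational slopes.

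Algebraic differential equations allow infinitely many singularities, so the method of~\cite{BP} cannot give these results. Instead, we continue the series along $\Gamma$ until it oscillates. Shifting the phase of the oscillation produces a solution of the linearised equation. We then bring this solution back along $\Gamma$, and find that it oscillates in a way that the linearised equation forbids.

\subsection{The two ends of the curve}

Define
$$\mu=\min_{(i,j)\in\St,\ j<0}\frac{i}{|j|},\qquad \mu^*=\max_{(i,j)\in\St,\ i<0}\frac{|i|}{j},\qquad\lambda=\frac{\mu}{\mu^*}.$$
Since $0<\mu^*\le\beta/\alpha\le\mu$, we have $\lambda\ge1$. Equality holds exactly when two steps point in opposite directions. As $x\to0$, the function $S(x,x^\mu Y)$ decreases to the Laurent polynomial $S_0(Y)$ formed by the steps with $i+\mu j=0$, and similarly for $\mu^*$. It follows that
$$y_-\sim Y_-x^\mu,\qquad y_+\sim Y_+x^{\mu^*}$$
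for some $Y_\pm>0$. We speak of the \emph{lower} and \emph{upper} ends of $\Gamma$, and use $x$ as a coordinate on each. Both $\sigma$ at the upper end and $\sigma^{-1}$ at the lower end are given by the convergent Puiseux series
$$\xi(x)=y_+^{-1}(y_-(x))\sim\kappa x^\lambda,\qquad\kappa>0 .$$

If $\lambda>1$, then $t_c=\infty$. If $\lambda=1$, then $1/t_c=\min S_0$, and $Y_-<Y_+$ are the two positive roots of $tS_0=1$, both simple. In this case $\kappa=(Y_-/Y_+)^{1/\mu}<1$, and $\kappa$ is an algebraic analytic function of $t$ that tends to $0$ with $t$. Moreover, the ratios $y_k/y_\pm$ are then bounded and stay away from $1$, because $Y_-$ is simple. So when $\lambda=1$, the function $E$ has positive limits at both ends, and so does $E^*$.

\subsection{Oscillating functions}

Let $\cR$ be the ring of germs at $0^+$ of absolutely convergent series $\sum a_nx^{e_n}$, with complex coefficients and real exponents $e_n\to+\infty$. It is stable under differentiation. Let $\cR_+$ consist of the series with positive exponents. The next lemma is a version of the classical coordinates of B\"ottcher and Koenigs.

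\begin{Lemma}\label{lem:normal}
There is a real function $L\in-\log x+\mathbb R+\cR_+$ such that
$$\zeta=\frac{\log L}{\log\lambda}\quad(\text{if }\lambda>1),\qquad\zeta=-\frac{L}{\log\kappa}\quad(\text{if }\lambda=1)$$
satisfies $\zeta\circ\xi=\zeta+1$. Let $\gamma>0$ be a convergent Puiseux series, with a positive limit at $0$ if $\lambda=1$. Then the real analytic solutions of $Z\circ\xi=\gamma Z$ near $0^+$ are the functions $\Pi\,p(\zeta)$, with $p$ analytic of period $1$. Here $\Pi=x^\nu L^\delta e^g$ for some real $\nu,\delta$ and some real $g\in\cR_+$, and $\delta=0$ if $\lambda=1$.
\end{Lemma}

\begin{proof}
Let $\varphi\in\cR_+$ be a Puiseux series and let $q\ge1$. We claim that
\begin{equation}\label{eq:cohom}
f\circ\xi-qf=\varphi
\end{equation}
has the solution $f=-\sum_{n\ge0}q^{-n-1}\varphi\circ\xi^{\circ n}$ in $\cR_+$. Write $\xi=\kappa x^\lambda e^{\varepsilon}$, and choose $N$ such that $\varphi$ and $\varepsilon$ are series in $x^{1/N}$. The exponents of $f$ lie in the semigroup generated by the numbers $\lambda^n/N$, $n\geq0$, which is locally finite. Use the norm $\|\sum a_nx^{e_n}\|=\sum|a_n|x_0^{e_n}$. For $e>0$ we have $\|\xi^e\|\le(\kappa x_0^\lambda\exp\|\varepsilon\|)^e$. If $x_0$ is small, this is at most $(\vartheta x_0)^e$ with $\vartheta<1$. So the series defining $f$ converges geometrically.

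For $\lambda>1$, solve~\eqref{eq:cohom} with $\varphi=\varepsilon$ and $q=\lambda$. Then $L=-\log x-\frac{\log\kappa}{\lambda-1}+f$ satisfies $L\circ\xi=\lambda L$. For $\lambda=1$, the same choice makes $L=-\log x+f$ satisfy $L\circ\xi=L-\log\kappa$.

Now write $\gamma=\gamma_0x^me^{\varepsilon_1}$ with $\varepsilon_1\in\cR_+$. Choose $\nu$ and $\delta$ such that $\nu(\lambda-1)=m$ and $\kappa^\nu\lambda^\delta=\gamma_0$, and solve $g\circ\xi-g=\varepsilon_1-\nu\varepsilon$. Then $\Pi\circ\xi=\gamma\Pi$. Since $\zeta$ is an analytic coordinate near $0^+$, the lemma follows.
\end{proof}

Let $\cH$ be the ring of finite sums $\sum c_eL^e$, with $e$ real and $c_e\in\cR$. It is stable under differentiation and contains $\Pi$ and $\zeta'$. If the $c_e$ are not all zero, such a sum is asymptotic to $Cx^{e'}|\log x|^e$ with $C\neq0$. So it \emph{has no zeros near $0$}.

\begin{Lemma}\label{lem:shift}
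Let $P$ be a differential polynomial with coefficients in $\cR$. If $P[\Pi\,p(\zeta)]=0$, then $P[\Pi\,p(\zeta+s)]=0$ for all real $s$, on an interval $(0,x_0)$ independent of $s$.
\end{Lemma}

\begin{proof}
By the chain rule, $P[\Pi\,p(\zeta+s)]=G(x,\zeta(x)+s)$, where $G(x,z)$ is a polynomial in $p(z),p'(z),\dots$ with coefficients in $\cH$. For fixed $z$, the function $G(\cdot,z)\in\cH$ vanishes whenever $\zeta(x)\in z+\mathbb Z$. These points accumulate at $0$, so $G(\cdot,z)=0$.
\end{proof}

\subsection{There is no differential equation}

Recall that the \emph{indicial polynomial} $I\ne0$ of a non-zero operator $\Lambda$ with Puiseux coefficients is defined by $\Lambda x^z=x^{z+e}(I(z)+o(1))$, with $e$ independent of $z$.

\begin{Proposition}\label{prop:key}
Let $F$ be analytic on $(0,R)$, with a convergent Puiseux expansion at $0$. Assume that $F-uA_1$ is analytic at $R$, for some algebraic function $u$ that is positive and analytic on $(0,R]$. Suppose that $P[F]=0$, with linearisation $\Lambda\ne0$. Then $\lambda=1$, and the indicial polynomial of $\Lambda$ has a root of imaginary part $2\pi k/\log\kappa$, for some integer $k\neq0$.
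\end{Proposition}

\begin{proof}
Let $W=uH/(xE)$. By~\eqref{eq:refl}, $W\circ\sigma=\gamma W$, where $\gamma$ is positive, analytic and algebraic on $\Gamma$. If $\lambda=1$, then $\gamma$ has positive limits at both ends. So Lemma~\ref{lem:normal} applies to this equation at each end.

Define $\hat F=F(x)$ on the lower branch of $\Gamma$, and $\hat F=F(x)+W$ on the upper branch. By Lemma~\ref{lem:div}, both expressions equal $F-uA_1+uV(x,y)$ near $M$. Hence $\hat F$ is analytic on $\Gamma$. The derivation $d/dx$ acts on meromorphic functions on $\Gamma$, and $P[\hat F]=0$ by analytic continuation. Let $\hat\Lambda$ be the linearisation of $P$ at $\hat F$.

At the upper end, $W=\Pi\,p(\zeta)$. The function $p$ is not constant, since $W\not\equiv0$ has zeros accumulating at this end. Lemma~\ref{lem:shift}, applied to $Y\mapsto P[F+Y]$, gives $P[F+\Pi\,p(\zeta+s)]=0$. Differentiating at $s=0$, we obtain
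$$\hat\Lambda Z=0,\qquad Z=\Pi\,p'(\zeta).$$
We have $Z\circ\sigma=\gamma Z$, and this relation extends $Z$ analytically to all of $\Gamma$. The equation $\hat\Lambda Z=0$ persists. By Rolle's theorem, $Z\not\equiv0$ has zeros, and their images under the powers of $\sigma$ accumulate at both ends.

At the lower end, $\hat\Lambda=\Lambda$ and $Z=\Pi_1\,q(\zeta)$, where $\Pi_1$ is given by Lemma~\ref{lem:normal} and $q$ is periodic and not constant. By Lemma~\ref{lem:shift}, $\Lambda$ annihilates $\Pi_1\,q(\zeta+s)$ for all $s$. Choose $k\ne0$ such that the $k$th Fourier coefficient of $q$ is non-zero. Integrating against $e^{-2\pi\mathrm iks}$ gives
$$\Lambda\bigl(\Pi_1\,e^{2\pi\mathrm ik\zeta}\bigr)=0 .$$

Suppose that $\lambda>1$. Then $\Pi_1e^{2\pi\mathrm ik\zeta}=fL^z$, with $0\ne f\in\cR$ and $z\notin\mathbb R$. If $\Lambda$ has order $n$ and leading coefficient $\ell$, then $L^{-z}\Lambda(fL^z)=\sum_{j=0}^nc_jL^{-j}$, with $c_j\in\cR$ and
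$$c_n=z(z-1)\cdots(z-n+1)\,\ell f\,(L')^n\neq0 .$$
This sum cannot vanish, a contradiction. So $\lambda=1$. Then $\Pi_1e^{2\pi\mathrm ik\zeta}$ is a constant multiple of an element of $x^z(1+\cR_+)$, with $\operatorname{Im}z=2\pi k/\log\kappa$. Therefore $I(z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
An equation for $Q(x,y;t)$ gives one for $F=Q(x,0;t)$: divide by a suitable power of $y$ and set $y=0$. So it suffices to treat $F$. We have $A_b=tF\cdot[y^{-b}]S$. By the last statement of Lemma~\ref{lem:div}, Proposition~\ref{prop:key} applies to $F$, with
$$u=\frac{\prod_k(-y_k)}{t\,[y^{-b}]S}.$$
If $\lambda>1$, this proves the theorem for each fixed $t$. The case of an indeterminate $t$ follows by specialisation.

Now let $\lambda=1$, and suppose that $P[F]=0$, with $t$ an indeterminate and $\Lambda\ne0$. The walks ending at $(n,0)$ stay in the finite set $\alpha i+\beta j\le\alpha n$, so $F\in\mathbb C(t)[[x]]$. Hence $I$ has its coefficients in $\mathbb C(t)$. For all but finitely many $t\in(0,t_c)$, it specialises to the indicial polynomial of the specialised operator. For these $t$, the imaginary parts $z$ of its roots satisfy a fixed non-trivial polynomial equation $J(t,z)=0$.

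By Proposition~\ref{prop:key}, there is an integer $k\ne0$ such that $J(t,2\pi k/\log\kappa(t))=0$ for uncountably many $t$, and hence for all $t$. Thus $\log\kappa$ is algebraic in $t$. This is impossible, because $\log\kappa\sim C\log t$ as $t\to0$, with $C>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
After the reduction of Section~\ref{sec:refl}, $\gcd(a,c)=\gcd(b,d)=1$. Take
$$\alpha=\frac{b+d}{ad-bc},\qquad\beta=\frac{a+c}{ad-bc},$$
so that every step increases $\alpha i+\beta j$ by $1$. We evaluate $A$ and $B$ at $t=1$. Then~\eqref{eq:kernel} gives
$$(1-2z)\,Q(1,1;z)=1-z^{-\alpha i_0-\beta j_0}\,(A+B)(z^\alpha,z^\beta).$$
So we must prove that $F(x)=(A+B)(x,x^{\beta/\alpha})$ is hypertranscendental.

Since $S(z^\alpha,z^\beta Y)=z(Y^{-b}+Y^d)$, minimising over $Y$ gives $R=z_1^\alpha$. Similarly $R^*=z_2^\beta$. Here
$$z_1=m\Bigl(\frac b{b+d}\Bigr),\qquad z_2=m\Bigl(\frac c{a+c}\Bigr),\qquad m(p)=p^p(1-p)^{1-p}.$$
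If $z_1<z_2$, then $B(x,x^{\beta/\alpha})$ is analytic on $(0,R]$. By Lemma~\ref{lem:div}, Proposition~\ref{prop:key} applies to $F$, with $u=\bar yE(x,y)$ evaluated at $y=x^{\beta/\alpha}$. As $\lambda=ad/(bc)>1$, we are done. If $z_1>z_2$, we exchange the coordinates.

If $z_1=z_2$, then $b/(b+d)$ equals $a/(a+c)$ or $c/(a+c)$. The first case means $ad=bc$ and is excluded. The second gives $b=c$ and $a=d$. The model is then symmetric, and $F(x)$ is the series $A(x,x)$ associated with $r=x^{i_0}y^{j_0}+x^{j_0}y^{i_0}$. Proposition~\ref{prop:key} applies again, with the same $u$.
\end{proof}

\noindent{\bf Remark.} If $\St$ lies in a half-plane $\alpha i+\beta j\ge0$ (with $\alpha,\beta$ integers) but is not singular, then $Q$ is algebraic for a standard reason. Up to symmetry, either the constraint $i\ge0$ is void, or $i$ is bounded, or $\alpha>0\ge\beta$. In the last case, $j\ge0$ implies $i\ge0$ as soon as the non-decreasing quantity $\alpha i+\beta j$ is non-negative. In each case, a deterministic automaton with the single counter $j$ recognises the walks, so they form an unambiguous context-free language. Thus Theorem~\ref{thm:sing} completes the classification of step sets lying in a half-plane.

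\section{A necessary condition for holonomy}\label{sec:nec}

Assume now that $\St$ lies in no half-plane. Then $S$ has a unique critical point in $\mathbb R^2_{>0}$. Define $\theta\in(0,\pi)$ by $\cos\theta=-S_{xy}/\sqrt{S_{xx}S_{yy}}$ at this point.

Let $T$ generate the deck transformations of $\tilde\Gamma$, and move points in the same direction as $\sigma$. It commutes with $\sigma$. Let $\rho(t)>0$ be the rotation number of $\sigma$; see~\cite[Chapters~11--12]{KH} for the standard facts used below. The function $\rho$ is continuous. At the critical point, the differentials of $\Phi$ and $\Psi$ are reflections in the sides of a sector of angle $\theta$, for the metric given by the Hessian. Hence $\rho(t)\to\theta/\pi$ as $t\to t_c$.

We say that $\St$ is \emph{small on one side} if the coordinates of its steps are all $\le1$, or all $\ge-1$.

\begin{Theorem}\label{thm:nec}
If $Q(x,y;t)$ is D-finite, then $\rho(t)=\theta/\pi$ for all $t\in(0,t_c)$. If in addition $\theta/\pi$ is rational and $\St$ is small on one side, then $\Phi\circ\Psi$ has finite order on $\mathbb R^2_{>0}$.
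\end{Theorem}

\begin{proof}
As $t$ varies, the curves $\tilde\Gamma$ fill the universal cover of $\mathbb R_{>0}^2$ minus the critical point. The constructions of Section~\ref{sec:refl} are analytic in $t$, so $H$ is analytic on this surface. The coefficients of $A$ (in $\bar y$) and of $B$ (in $\bar x$) are finite combinations of sections of $Q$, and are thus D-finite. Substituting $t=1/S(x,y)$, we see that $H$ satisfies linear differential equations in $x$ and in $y$, with polynomial coefficients. Their common solutions form a finite-dimensional space, stable under $T^*:f\mapsto f\circ T$. Hence $\chi(T^*)H=0$ for a polynomial $\chi$ that is \emph{independent of $t$}, with $\chi(0)\neq0$.

Suppose that $\rho=\rho(t)$ is irrational. By Denjoy's theorem, $\tilde\Gamma$ has a continuous coordinate in which $T$ and $\sigma$ are the translations by $1$ and $\rho$. Take an eigenvector $g$ of $T^*$, with eigenvalue $\nu$, in the span of the functions $H\circ T^n$ on $\tilde\Gamma$. By~\eqref{eq:refl}, $H\circ\sigma=\gamma H$ with $\gamma$ positive and $T$-invariant, so $g\circ\sigma=\gamma g$ as well. The zero set of $g$ is invariant under $\sigma$ and $T$ and is not dense, so it is empty.

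Thus $H/g$ is continuous, non-constant, of period $\rho$, and annihilated by $\chi(\nu T^*)$. Its Fourier expansion shows that $e^{2\pi\mathrm ik/\rho}$ is a quotient of two roots of $\chi$, for some integer $k\ne0$. Hence the continuous function $\rho$ takes only countably many values, and is constant.

Now let $\rho=m/n$, and let $\St$ be small on one side. We first find a non-zero analytic $1$-form $\eta$ on $\tilde\Gamma$ such that $\sigma^*\eta=\eta$ and $\chi(T^*)\eta=0$. If all coordinates are $\ge-1$, then $E=E^*=1$, and we take $\eta=dH$. If all coordinates are $\le1$, we take
$$\eta=\frac{H\,dx}{xyS_y}=-\frac{H\,dy}{xyS_x}.$$
In this case $1-tS=-t\,([y^1]S)\,\bar yE\,(y-y_-)(y-y_+)$, so that $\Psi$ changes the sign of $yS_y/E$ on $\Gamma$. By~\eqref{eq:refl}, the form $\eta$ is invariant under $\Psi$, and symmetrically under $\Phi$.

The map $\tau=\sigma^nT^{-m}$ has a fixed point and commutes with $T$. If it is not the identity, take a segment $J$ strictly between two consecutive fixed points. The sequence
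$$\int_{\tau^kJ}\eta=\int_J(T^{-mk})^*\eta\qquad(k\in\mathbb Z)$$
is an exponential polynomial in $k$. It tends to $0$ at both $+\infty$ and $-\infty$, so it is zero. As $J$ is arbitrary, $\eta=0$, a contradiction. So $\sigma^n=T^m$ for every $t$.
\end{proof}

For unweighted walks starting at the origin, with steps in no half-plane and at least one step in $\mathbb N^2$, it is proved in~\cite[Section~3.3]{BBM}, following~\cite{BRS}, that $Q$ is not D-finite when $\theta/\pi$ is irrational. Combining the two results gives the following.

\begin{Corollary}
Consider unweighted walks starting at the origin, where $\St$ lies in no half-plane, meets $\mathbb N^2$, and is small on one side. If $\Phi\circ\Psi$ has infinite order, then $Q(x,y;t)$ is not D-finite.
\end{Corollary}

\noindent{\bf Remark.} Sixteen models with steps in $\{-2,-1,0,1\}^2$ have an infinite orbit but are only conjectured in~\cite{BBM} to be non-D-finite. The corollary reduces this conjecture to checking that $\Phi\circ\Psi$ has infinite order, for instance by expanding it at the critical point. Such expansions are used in~\cite{BBM} to prove that orbits are infinite; we have not repeated them.

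\section{A finite orbit does not imply holonomy}\label{sec:king}

Consider unweighted walks starting at the origin, with steps
$$\St=\{(\pm1,\pm1),\ (\pm2,0),\ (0,\pm2)\}.$$
After a rotation, these are the walks of a chess king in the cone $|j|\le i$. With $u=x+\bar x$ and $v=y+\bar y$, we have $S=u^2+uv+v^2-4$. A change of $x$ that preserves $S$ either fixes $u$ or replaces it by $-u-v$, and similarly for $y$. So the orbit consists of the $24$ pairs $(x',y')$ for which $x'+\bar x'$ and $y'+\bar y'$ are distinct elements of $\{u,v,-u-v\}$.

\begin{Theorem}\label{thm:king}
Although this model has a finite orbit, $Q(x,0;t)$ is hypertranscendental in $x$ for every $t\in(0,1/8)$. Hence $Q(x,y;t)$ is hypertranscendental in $x$, and is not D-finite.
\end{Theorem}

Fix $t\in(0,1/8)$. The series $Q$ converges on a neighbourhood of the closed unit bidisc. Put
$$F(x)=xQ(x,0;t)+\frac{2x+\bar x}{2t}.$$
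For $\omega\in\mathbb C$ and $k=1,2,3$, let
$$X_k=C\cos(\omega+2k\pi/3),\qquad C=\sqrt{\tfrac43(4+1/t)}>4 .$$
For $u=X_1$ we have $1/t-S=-(v-X_2)(v-X_3)$, and similarly after permuting the indices. The condition $X_k\in[-2,2]$ defines a family of real segments, the \emph{cuts of type $k$}. All cuts are disjoint, because $C>4$. On their complement $\mathcal D$, which is connected, define holomorphic functions $p_k$ by $p_k+\bar p_k=X_k$ and $|p_k|>1$. For $\{k,l,m\}=\{1,2,3\}$, set
$$F_k=F(\bar p_k),\qquad f_k=\frac{F_l-F_m}{p_l-p_m}.$$

\begin{Lemma}\label{lem:king}
Near a cut of type $k$, we have $F(p_k)=F_k+(p_k-\bar p_k)f_k$.
\end{Lemma}

\begin{proof}
Let $q_{ij}=q_{ji}=[x^iy^j]Q$. Define the Chebyshev polynomials by $U_n(x+\bar x)=(x^{n+1}-\bar x^{n+1})/(x-\bar x)$, so that $U_{-1}=0$ and $U_{-2}=-1$. For $u,v\in[-2,2]$, let
$$\psi=\sum_{i,j\geq0}q_{ij}U_i(u)U_j(v),\qquad f(u)=\frac1{2t}+\sum_{i\geq0}q_{i0}U_i(u)=\frac{F(x)-F(\bar x)}{x-\bar x}.$$
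We have $S\,U_i(u)U_j(v)=\sum_{(i',j')\in\St}U_{i+i'}(u)U_{j+j'}(v)$. A step that leaves the quadrant contributes to this sum only if it takes a coordinate from $0$ to $-2$. The recurrence for the $q_{ij}$ therefore reads
\begin{equation}\label{eq:psi}
(1/t-S)\,\psi=f(u)+f(v).
\end{equation}

The $U_j$ are orthonormal for $dm=\frac1{2\pi}\sqrt{4-v^2}\,dv$, and $1/(X_l-v)=\sum_jU_j(v)\bar p_l^{\,j+1}$ when $|p_l|>1$. Take $u=X_1\in[-2,2]$. Multiply~\eqref{eq:psi} by
$$\frac{X_2-X_3}{1/t-S}=\frac1{X_2-v}-\frac1{X_3-v}$$
and integrate against $dm$. This gives
$$(X_2-X_3)\Bigl(f(u)-\frac1{2t}\Bigr)=(\bar p_2-\bar p_3)f(u)+F_2-F_3-\frac{X_2-X_3}{2t},$$
that is, $f(u)=f_1$. This is the claim on the cut, and it extends to a neighbourhood by analyticity. The other values of $k$ follow by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:king}]
Let $\mathbb K=\mathbb C(e^{\mathrm i\omega},p_1,p_2,p_3)$, with the derivation $d/d\omega$. Let $\mathbb L$ be the differential field of meromorphic functions on $\mathcal D$ generated by $\mathbb K$ and $F_1,F_2,F_3$. By Lemma~\ref{lem:king}, analytic continuation across a cut of type $k$ defines an involutive differential automorphism $\tau_k$ of $\mathbb L$. It acts by
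$$\tau_kp_k=\bar p_k,\qquad\tau_kF_k=F_k+(p_k-\bar p_k)f_k,$$
and it fixes the other generators.

Let $g_2=f_1+f_2$ and $g_3=f_1+f_3$. As $\operatorname{Im}\omega\to\infty$, each $f_k$ tends to $1/(2t)$, so $g_2\neq0$. For $k=1,2$, set $\varepsilon_k=(p_k-p_3)/(\bar p_k-p_3)$. The definitions give
$$\tau_1f_1=f_1,\qquad\tau_2f_1=f_1+(\varepsilon_2-1)g_2,\qquad\tau_kg_2=\varepsilon_kg_2,\qquad\tau_k\varepsilon_k=1/\varepsilon_k .$$
Hence $(\tau_1\tau_2)^2$ fixes $\mathbb K$ and $g_2$, and it adds $(\varepsilon_1-1)(\varepsilon_2-1)g_2$ to $f_1$. From the identity
$$(p_1-p_2)\,g_3=(p_1-p_3)\,g_2+2(p_3-p_2)f_1,$$
we deduce that $(\tau_1\tau_2)^2$ sends $g_3$ to $g_3+a_2g_2$, where
$$a_2=\frac{2(p_3-p_2)(p_1-\bar p_1)(p_2-\bar p_2)}{(p_1-p_2)(\bar p_1-p_3)(\bar p_2-p_3)} .$$
Likewise, $(\tau_1\tau_3)^2$ fixes $\mathbb K$ and $g_3$, and sends $g_2$ to $g_2+a_3g_3$, where $a_3$ is obtained by exchanging the indices $2$ and $3$. The product $a_2a_3$ is not identically zero. It tends to $0$ at the ends of a cut of type $1$, where $p_1=\pm1$ and $|p_2|,|p_3|>1$. So \emph{$a_2a_3$ is not constant}.

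Let $\mathcal I$ be the ideal of differential polynomials in $Y_2,Y_3$ over $\mathbb K$ that vanish at $(g_2,g_3)$. For $c\in\mathbb K$, let $\delta_c$ be the $\mathbb K$-linear derivation that commutes with $d/d\omega$ and sends $(Y_2,Y_3)$ to $(0,cY_2)$. Similarly, let $\delta'_c$ send $(Y_2,Y_3)$ to $(cY_3,0)$.

If $P\in\mathcal I$, applying $(\tau_1\tau_2)^{2n}$ shows that $P(Y_2,Y_3+na_2Y_2)\in\mathcal I$ for all $n\ge0$. This expression is a polynomial in $n$, so its linear coefficient $\delta_{a_2}P$ lies in $\mathcal I$. Thus $\mathcal I$ is stable under $\delta_{a_2}$, and in the same way under $\delta'_{a_3}$. Since
$$[[\delta_{a_2},\delta'_{a_3}],\delta_c]=2\,\delta_{a_2a_3c},$$
the ideal $\mathcal I$ is stable under $\delta_c$ for $c=a_2(a_2a_3)^n$ and all $n\ge0$.

Suppose that $Q(x,0;t)$ is not hypertranscendental. Then the $F_k$, and hence $g_3$, are differentially algebraic over $\mathbb K$. Choose $P\in\mathcal I$ involving only $Y_3$, whose linearisation $\Lambda$ at $g_3$ is non-zero. The value of $\delta_cP$ at $(g_2,g_3)$ is $\Lambda(cg_2)$. So $\Lambda$ annihilates all the functions $a_2(a_2a_3)^ng_2$. These are linearly independent over $\mathbb C$, which is impossible for an operator of finite order.

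The statement on $Q(x,y;t)$ follows by specialisation, as in the proof of Theorem~\ref{thm:sing}.
\end{proof}

\noindent{\bf Remarks}\\
1. Theorem~1 of~\cite{BP} states that the length generating function is D-finite when $\St$ is symmetric about the $x$-axis and its ordinates lie in $\{-1,0,1\}$. As noted there, the same holds for the complete generating function. Theorem~\ref{thm:king} shows that for this series the second hypothesis cannot be dropped, even if $\St$ has all the symmetries of the square.\\
2. The commutator argument is an elementary instance of Cassidy's description of the Zariski-dense differential algebraic subgroups of $SL_2$~\cite{Cas}.

\end{document}
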